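\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}

\newcommand{\op}{\operatorname}
\newcommand{\irr}{\op{Irr}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\Br}{\op{Br}}
\newcommand{\SL}{\op{SL}}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Z}{\op{Z}}
\newcommand{\C}{\op{C}}
\newcommand{\N}{\op{N}}
\newcommand{\OO}{\op{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
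\newcommand{\gen}[1]{\langle #1 \rangle}

\title{On the heights of irreducible characters fixed by field automorphisms of odd prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brauer's height zero conjecture, now a theorem, states that a $p$-block of a finite group has abelian defect groups if and only if all its irreducible characters have height zero. For principal blocks, the characters fixed by certain Galois automorphisms are known to suffice.

We prove such a result for every block of every finite group, for all odd primes $p$. It is enough to test the characters fixed by those Galois automorphisms of order $p$ which fix the canonical character of the block. We deduce a Galois version of the Gluck--Wolf--Navarro--Tiep theorem.
\end{abstract}

\section{Introduction}

The It\^o--Michler theorem reads the structure of a Sylow subgroup from the degrees of the irreducible characters, and conclusions of this kind can often be drawn from a small part of the characters. Dolfi, Navarro and Tiep \cite{DNT} showed that a finite group whose real irreducible characters have odd degree has a normal Sylow $2$-subgroup. Grittini \cite{Gr} obtained the analogue for any prime $p$ and for $p$-solvable groups, with a Galois automorphism of order $p$ in place of complex conjugation.

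The counterpart of the It\^o--Michler theorem for blocks is Brauer's height zero conjecture: a $p$-block has abelian defect groups if and only if all its irreducible characters have height zero. Kessar and Malle \cite{KM} proved that abelian defect groups force height zero, and Malle, Navarro, Schaeffer Fry and Tiep \cite{MNST} completed the proof of the converse. Malle and Navarro \cite{MN} asked whether this theorem can also be strengthened by Galois automorphisms, and did so for principal $2$-blocks. A version for principal blocks and all primes was conjectured and partly proved by Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRS}, and proved by Moret\'o, Rizo and Souza \cite{MRS}. Both \cite{MN} and \cite{MMRS} point out that their statements fail for non-principal blocks.

We answer the question for all blocks when $p$ is odd. Let $\Qab$ be the field generated by all roots of unity, and let
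$$ \J=\{\sigma\in\op{Gal}(\Qab/\mathbb{Q}) \mid \sigma^p=1\}. $$
For odd $p$ this group fixes the roots of unity of $p$-power order, and it is the group used in \cite{MMRS, MRS}. If $(D,e)$ is a maximal Brauer pair of a block $B$ of $G$, the \emph{canonical character} of $B$ is the unique irreducible character of $\C_G(D)$ in $e$ which is trivial on $\Z(D)$. It is unique up to conjugacy, so its stabilizer in $\J$ depends only on $B$.

\begin{result}
\label{result:main}
Let $p$ be an odd prime and let $B$ be a $p$-block of a finite group, with defect group $D$. Let $\Sigma$ be a subgroup of $\J$ which fixes the canonical character of $B$. Then $D$ is abelian if and only if every $\Sigma$-invariant character in $\irr(B)$ has height zero.
\end{result}

The canonical character of a principal block is trivial. In that case we can take $\Sigma=\J$, and we recover the height zero theorem of \cite{MRS} for odd $p$.

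It would not be enough to ask that $\Sigma$ fixes $B$. Let $P=\gen{x}\rtimes\gen{t}$, where $x$ has order $p^3$, $t$ has order $p^2$ and $x^t=x^{1+p}$. Let $P$ act with kernel $D=\gen{x,t^p}$ on a group $W$ of prime order $r\equiv1 \pmod p$. The block of $WP$ over a non-trivial character of $W$ is $\J$-invariant and has the non-abelian defect group $D$. Its $\J$-invariant characters correspond to the $P$-invariant characters of $D$, which are linear. Nor can we allow automorphisms of order $p^2$. The affine semilinear group $3^9\rtimes(757\rtimes3)$ has non-abelian Sylow $3$-subgroups, and an automorphism of order $9$ of $\mathbb{Q}_{757}$ moves all its irreducible characters of degree divisible by $3$.

A central ingredient in the proof of Brauer's conjecture is the theorem of Gluck and Wolf \cite{GW}, extended to all finite groups by Navarro and Tiep \cite{NT}. It is the case $\Sigma=1$ of our second result.

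\begin{result}
\label{result:GW}
Let $p$ be an odd prime, let $\Sigma\leq\J$, let $N$ be a normal subgroup of a finite group $G$ and let $\theta\in\irr(N)$ be $\Sigma$-invariant. Suppose that $\irr(G\,|\,\theta)$ contains $\Sigma$-invariant characters $\chi$, and that $p\nmid\chi(1)/\theta(1)$ for all of them. Then $G/N$ has abelian Sylow $p$-subgroups.
\end{result}

Our proofs use the theorems of \cite{KM, MNST, NT}, and do not give new proofs of them. The main task is to produce a $\Sigma$-invariant character of positive height from an arbitrary one. For most quasi-simple groups, it turns out that $\Sigma$ moves no character of the block.

\begin{result}
\label{result:simple}
Let $p$ be an odd prime and let $S$ be a quasi-simple group with $p\nmid|\Z(S)|$. Suppose that $S/\Z(S)$ is neither the Lyons group nor a group of Lie type in characteristic $p$. If $\sigma\in\J$ fixes the canonical character of a $p$-block $b$ of $S$, then $\sigma$ fixes every character in $\irr(b)$.
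\end{result}

Both exclusions are needed, as the principal $3$-blocks of $Ly$ and $\PSL_2(27)$ show. The proofs rely on the Classification of finite simple groups, on the equivalences of Bonnaf\'e, Dat and Rouquier \cite{BDR}, and on the classification of $p$-exceptional linear groups \cite{GLPST}. They do not cover $p=2$, since we use throughout that a prime congruent to $1$ modulo $p$ is at least $7$.

\section{Preliminary results}

From now on $p$ is odd, and $\pi$ is the set of primes congruent to $1$ modulo $p$. These primes are at least $2p+1$, and $\J$ fixes every root of unity of $\pi'$-order. Our notation follows \cite{Isaacs, Nav}, and we identify a block with its idempotent.

An \emph{operator} of $G$ is an element $\alpha=(a,\sigma)$ of $\Aut(G)\times\J$. It acts on $G$ through $a$, semilinearly on $\Qab G$, and on characters by $\chi^\alpha(x^a)=\chi(x)^\sigma$. The letter $A$ always denotes a finite $p$-group acting on $G$ by operators, and $GA$ is the semidirect product. A \emph{substitute} for $A$ is a $p$-subgroup $A'\leq GA$ with $GA'=GA$. It fixes the same characters of $G$ as $A$, and it has the same image in $\J$.

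We recall the following fact from \cite[Corollary~6.4]{Nav}.
\begin{itemize}
\item[(I)] Let $c$ be a block of a subgroup of $G$ such that $c^G$ is defined, and let $\psi\in\irr(c)$. The component of $\psi^G$ in $c^G$ has degree with $p$-part $\psi^G(1)_p$. The components in the other blocks have degrees divisible by $p\,\psi^G(1)_p$.
\end{itemize}
In particular, block induction does not depend on the maximal ideal used for reduction modulo $p$. The images of block idempotents under Brauer homomorphisms are determined by induction and covering of blocks. Hence operators permute Brauer pairs and preserve their inclusions.

We say that $A$ \emph{centralizes} a maximal Brauer pair $(D,e)$ if it centralizes $D$ and fixes $e$. We write $\theta_e$ for the canonical character, which we also regard as a character of $D\C_G(D)$ trivial on $D$. The characters of $D\C_G(D)$ in $e$ are labelled $\theta_{e,\mu}$ with $\mu\in\irr(D)$, and $\theta_{e,\mu}$ restricts to $D$ as $\theta_e(1)\mu$, see \cite[Theorem~9.12]{Nav}. If $A$ centralizes $(D,e)$, it fixes all of them.

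Our first lemma is the counting argument of \cite[Proposition~2.3]{Gr}.

\begin{lemma}
\label{lemma:count}
Let $\Psi$ be an $A$-invariant character of $G$ such that $\Psi(1)_p$ divides the degree of each irreducible constituent. Then $A$ fixes a constituent $\chi$ with $\chi(1)_p=\Psi(1)_p$. In particular:
\begin{itemize}
\item[a)] an $A$-invariant irreducible character of a normal subgroup of $p'$-index lies under an $A$-invariant irreducible character of $G$;
\item[b)] if $A$ centralizes a maximal pair $(D,e)$ of a block $B$, then $A$ fixes a character of height zero in $B$ lying over $\theta_{e,1}$;
\item[c)] if $A$ centralizes a Sylow $p$-subgroup $P$ and fixes $\lambda\in\irr(Z)$, where $Z\leq\Z(G)$, then $A$ fixes a character in $\irr(G\,|\,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-trivial orbit of constituents contributes a multiple of $p\Psi(1)_p$ to $\Psi(1)$, which gives the first claim. For a), take the induced character. For b), take the component of $(\theta_{e,1})^G$ in $B$ and use (I). For c), induce a character of least degree in $\irr(PZ\,|\,\lambda)$.
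\end{proof}

Let $N\lhd G$, let $D$ be a $p$-subgroup of $G$ and let $f$ be a block of $\C_N(D)$. We apply the theory of Brauer pairs in \cite{BP} to the action of $G$ on the group algebra of $N$. For each $Q\leq D$ it gives a unique block $f_Q$ of $\C_N(Q)$ with $(Q,f_Q)\leq(D,f)$. By uniqueness, an operator which centralizes $D$ and fixes $f$ fixes every $f_Q$.

\begin{lemma}
\label{lemma:normal}
Let $B$ be a block of $G$.
\begin{itemize}
\item[a)] Suppose that $A$ centralizes a maximal pair $(D,e)$ of $B$. Let $N\lhd G$ be $A$-invariant and let $f$ be a block of $\C_N(D)$ covered by $e$. Then some substitute $A'\leq\C_G(D)A$ fixes $f$. The block $b=f_1$ is covered by $B$, and $A'$ centralizes a maximal pair of the Fong--Reynolds correspondent of $B$ over $b$. For $D\cap N\leq Q\leq D$, the block of $NQ$ covering $b$ has a maximal pair $(Q,e_Q)$ with $e_Q$ covering $f_Q$, and $A'$ centralizes it.
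\item[b)] Let $Z$ be an $A$-invariant central $p$-subgroup, and let $\bar B$ be the block of $G/Z$ dominated by $B$. If $A$ normalizes a maximal pair $(D,e)$ of $B$ and $[D,A]\leq Z$, then $A$ centralizes a maximal pair of $\bar B$. The converse holds for a suitable substitute.
\end{itemize}
\end{lemma}

\begin{proof}
a) The group $\C_G(D)$ is transitive on the blocks of $\C_N(D)$ covered by $e$. So we can take for $A'$ a Sylow $p$-subgroup of the stabilizer of $f$ in $\C_G(D)A$. Let $T=G_b$. The distinct $\C_G(D)$-conjugates of $e'=e\Br_D(b)$ are orthogonal and have sum $e$. Hence $e'$ is a block of $\C_T(D)$, and $(D,e')$ is a Brauer pair of the Fong--Reynolds correspondent. It is maximal, since that block has the same defect as $B$, and $A'$ fixes it. In particular $D\cap N$ is a defect group of $b$. The last claim follows by comparing orders, because $\C_{NQ}(Q)/\C_N(Q)$ is a $p$-group.

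b) The image of $\C_G(D)$ is normal of $p$-power index in $\C_{G/Z}(D/Z)$. The unique block covering the image of $e$ gives a maximal pair of $\bar B$. Conversely, the blocks that it covers are conjugate under $\C_{G/Z}(D/Z)$, and we choose a substitute as in a).
\end{proof}

The second part of the next lemma is a special case of Dade's work on block extensions \cite{Dade}, see also \cite{Mu13}.

\begin{lemma}
\label{lemma:unit}
Let $(D,e)$ be a maximal pair of a block $B$ of $G$, and let $H=D\C_G(D)$.
\begin{itemize}
\item[a)] If $\chi\in\irr(B)$ has height zero and $u\in D$, then $|G:H|\chi(ue)/\chi(1)$ is a $p$-adic unit.
\item[b)] An automorphism $a$ of $p$-power order which centralizes $(D,e)$ fixes every character in $\irr(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) There is a character $\eta$ of $D$ with $\chi(ue)=\theta_e(1)\eta(u)$ for all $u\in D$. For $u=1$ the number in question is $\omega_\chi(\op{Tr}_H^G e)$. Applying $\Br_D$, we see that it is congruent to the $p'$-number $|\N_G(D,e):H|$. Since $\chi(1)_p=|G:H|_p\theta_e(1)_p$, we get $p\nmid\eta(1)$. So every $\eta(u)$ is a unit.

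b) Let $\tilde B$ be the block of $\tilde G=G\rtimes\gen{a}$ covering $B$. As a block of $\C_G(D)\gen{a}$, the idempotent $e$ has a defect group $\Z(D)\gen{u}$ with $u\in a\C_G(D)$. Then $\tilde D=D\gen{u}$ lies in a defect group of $\tilde B$ and has the same order, and $u\in\Z(\tilde D)$. Let $(\tilde D,\tilde e)$ be a maximal pair, and let $z$ be the trace of $u\tilde e$ from $\tilde D\C_{\tilde G}(\tilde D)$ to $\tilde G$. By a), $\omega_\chi(z)$ is a unit for one, hence for every, $\chi\in\irr(\tilde B)$. As $z$ is supported on $aG$, no such $\chi$ vanishes on $aG$. So every $\chi$ restricts irreducibly to $G$.
\end{proof}

Let $\mu$ be a linear character of $D$ which is trivial on the focal subgroup of $B$. It defines a function $\mu(u,c)$ on the $B$-subsections, and Brou\'e and Puig \cite{BP} define
$$ (\chi*\mu)(uy)=\sum_c\mu(u,c)\chi(uyc), $$
where $u$ is a $p$-element and $y\in\C_G(u)$ is $p$-regular. The map $\chi\mapsto\chi*\mu$ permutes $\irr(B)$ and preserves degrees \cite{Rob}. By the formula, it commutes with $A$ whenever $A$ centralizes $(D,e)$. The following use of this map is due to Sambale \cite{Sam}.

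\begin{lemma}
\label{lemma:twist}
Suppose that $A$ centralizes a maximal pair $(D,e)$ of $B$ and fixes $\chi\in\irr(B)$. Let $Z$ be a central $p$-subgroup with $Z\cap D'=1$. Then each character of $Z$ lies under an $A$-invariant character in $\irr(B)$ of degree $\chi(1)$.
\end{lemma}

\begin{proof}
By transfer in the fusion system of $B$, the group $Z$ meets the focal subgroup in $Z\cap D'=1$, see \cite{Sam}. So each character of $Z$ extends to some $\mu$ as above. The central character of $\chi*\mu$ on $Z$ is that of $\chi$ multiplied by $\mu_Z$.
\end{proof}

We next need character triples with operators, in the spirit of \cite{NSV}. Let $N\lhd G$ and let $\theta\in\irr(N)$ be invariant under $G$ and $A$. Then $M=\Qab Ne_\theta$ is a full matrix algebra. For $g\in G$, an extension of $\theta$ to $N\gen{g}$ provides a unit $m_g\in M$ which acts on $M$ as $g$ does, and whose order divides that of $g$. The elements $r_g=gm_g^{-1}$ centralize $M$. They span a twisted group algebra $R$ of $G/N$, and $\Qab Ge_\theta=M\otimes R$.

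Consider the products of the $r_g$ with roots of unity. Those which have determinant $1$ on $R$ form a finite group $G^*$, a central extension of $G/N$ by a group $Z^*$ of roots of unity. The group $A$ acts on $G^*$ and fixes the natural faithful character $\lambda$ of $Z^*$. We obtain an $A$-equivariant isomorphism $\chi\mapsto\chi^*$ between the character triples $(G,N,\theta)$ and $(G^*,Z^*,\lambda)$. We write $[\theta]\in H^2(G/N,\mathbb{C}^\times)$ for the class of $R$.

For a finite subgroup $\Sigma\leq\J$, let $\rho\subseteq\pi$ be the set of primes $r$ such that $\Sigma$ moves the $r$-th roots of unity. A root of unity is $\Sigma$-invariant exactly when it has $\rho'$-order. A class $\gamma\in H^2(X,\mathbb{C}^\times)$ of $\rho'$-order is realized by a central extension $H$ of $X$ by a cyclic $\rho'$-group $Z$, together with a faithful $\lambda\in\irr(Z)$. Two realizations become isomorphic after enlarging $Z$. Hence the set $\irr(X,\gamma)=\irr(H\,|\,\lambda)$, with its degrees and its action of $\Sigma$, depends only on $\gamma$.

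If $A$ centralizes a $p$-element $u\in G$, we call $\theta$ \emph{rigid at} $u$ if $A$ fixes the extensions of $\theta$ to $N\gen{u}$.

\begin{lemma}
\label{lemma:rigid}
Keep this notation. Let $Q\leq G$ be a $p$-subgroup centralized by $A$, let $u\in Q$, and let $\Sigma$ be the image of $A$ in $\J$.
\begin{itemize}
\item[a)] The character $\theta$ is rigid at $u$ if and only if $A$ fixes $m_u$. This holds if $\theta(m_u\varepsilon)\neq0$ for an idempotent $\varepsilon\in\Qab N$ fixed by $A$ and $u$, and in particular if $p\nmid\theta(\varepsilon)$.
\item[b)] If $\theta$ is rigid at every element of $Q$, then $A$ fixes all irreducible characters over $\theta$ of all subgroups between $N$ and $NQ$.
\item[c)] If, in addition, $A$ centralizes $G/N$ and $NQ/N$ is a Sylow $p$-subgroup of $G/N$, then $[\theta]$ has $\rho'$-order. There is a bijection $\irr(G\,|\,\theta)\to\irr(G/N,[\theta])$ which divides degrees by $\theta(1)$ and turns the action of $A$ into that of $\Sigma$.
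\end{itemize}
\end{lemma}

\begin{proof}
a) For $\alpha=(a,\sigma)\in A$ we have $m_u^\alpha=\delta m_u$, where $\delta$ is a root of unity of $p$-power order. The extension given by $\hat\theta(nu^i)=\theta(nm_u^i)$ satisfies $\hat\theta^\alpha(nu^i)=\delta^i\hat\theta(nu^i)$, which proves the first claim. Now $\theta(m_u\varepsilon)$ is a sum of $\theta(\varepsilon)$ roots of unity of $p$-power order. Therefore $\theta(m_u\varepsilon)=\theta(m_u\varepsilon)^\sigma=\delta\,\theta(m_u\varepsilon)$.

b) The group $(NQ)^*$ is the direct product of its Sylow $p$-subgroup and a subgroup of $Z^*$. By a), $A$ centralizes the first factor.

c) For $\alpha\in A$, the map $g\mapsto[g,\alpha]$ is a homomorphism $G^*\to Z^*$. It is trivial on a Sylow $p$-subgroup, so its image is a $p'$-group. By coprime action $G^*=Z^*H$, where $H=\C_{G^*}(A)$. Then $H$ and $H\cap Z^*$ realize $[\theta]$, and restriction to $H$ gives the bijection.
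\end{proof}

We record a consequence of Lemmas~\ref{lemma:normal}a), \ref{lemma:unit}a) and \ref{lemma:rigid}a), where one takes $Q=(D\cap N)\gen{u}$ and $\varepsilon=e_Q$.
\begin{itemize}
\item[(II)] Suppose that $A$ centralizes $(D,e)$ and fixes $f$, as in Lemma~\ref{lemma:normal}a). Then an $A$-invariant character $\theta\in\irr(f_1)$ of height zero is rigid at every $u\in D_\theta$.
\end{itemize}

The last lemma of this section is again a case of Dade's theory \cite{Dade, Mu13}. We write $\C_L(Q,e)$ for the stabilizer of $e$ in $\C_L(Q)$.

\begin{lemma}
\label{lemma:dade}
Let $N\lhd L$, where $L/N$ is an abelian $p'$-group. Let $b$ be a block of $N$ with maximal pair $(Q,e)$, and suppose that $L=N\C_L(Q,e)$. There is a homomorphism
$$ \omega\colon \N_N(Q,e)/\C_N(Q)\to\irr(L/N), $$
compatible with operators, with the following property. If $\omega$ is trivial, then each $\theta\in\irr(b)$ is $L$-invariant, and each block of $L$ covering $b$ contains exactly one character over $\theta$.
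\end{lemma}

\begin{proof}
Let $C=\C_L(Q,e)$ and consider the triple $(C,\C_N(Q),\theta_e)$. An element $x\in\N_N(Q,e)$ centralizes $C/\C_N(Q)\cong L/N$. So it multiplies each $r_g$ by a scalar $\omega_x(g)$, and this defines $\omega$.

Suppose that $\omega$ is trivial, and let $N\leq L_0\leq L$. By the extended first main theorem, the blocks of $L_0$ covering $b$ correspond to the $\N_{L_0}(Q,e)$-orbits on $\irr(C\cap L_0\,|\,\theta_e)$. These orbits are now trivial. If $L_0/N$ is cyclic, we get $|L_0:N|$ blocks, so $\theta$ extends to $L_0$. Thus $\theta$ is $L$-invariant.

Suppose that $\psi$ and $\mu\psi$ lie over $\theta$ in the same block of $L$, where $\mu\in\irr(L/N)$. Then $\mu$ fixes the corresponding character of $C$, which therefore has $o(\mu)$ distinct constituents on $C\cap\ker\mu$. So the block covers $o(\mu)$ blocks of $\ker\mu$. Hence $\psi$ is induced from $\ker\mu$, and $\mu\psi=\psi$. Since $\irr(L/N)$ is transitive on $\irr(L\,|\,\theta)$, we are done.
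\end{proof}

\section{Simple groups}

In this section $\bG$ is a connected reductive group in characteristic $\ell$, with a Steinberg endomorphism $F$, and $G=\bG^F$. We write $\E(G,s)$ for a rational Lusztig series. If $\ell\neq p$ and $s$ is a $p'$-element, $\E_p(G,s)$ is the corresponding union of $p$-blocks. All primes in $\pi$ are good for $\bG$.

\begin{lemma}
\label{lemma:series}
If $s$ is a $\pi'$-element, then $\J$ fixes every $\chi\in\E(G,s)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\in\J$ fixes all roots of unity of $r'$-order, for some $r\in\pi$. Suppose that $r=\ell$. Then $\sigma$ raises the $\ell$-power roots of unity to a power $k$ which is a square modulo $\ell$, since $\sigma$ has odd order. In good characteristic, a unipotent element of a finite reductive group is conjugate to its $k$-th power for such $k$, see \cite{TZ}. We apply this in the connected centralizers of semisimple elements and obtain $\chi^\sigma=\chi$.

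Suppose that $r\neq\ell$. Let $x\in G$ be an $r$-element and let $y\in\C_G(x)$ be $r$-regular. Then $\bM=\C^\circ_\bG(x)$ is a Levi subgroup containing $x$ and $y$. By the character formula \cite[Chapter~12]{DM}, $\chi(xy)=({}^*R_\bM^\bG\chi)(xy)$. The constituents of ${}^*R_\bM^\bG\chi$ lie in series of $r'$-elements, so they contain the central $r$-element $x$ in their kernels. Hence $\chi(xy)=({}^*R_\bM^\bG\chi)(y)$, and $\sigma$ fixes this number.
\end{proof}

We use the Jordan decomposition of blocks in the following form. See \cite[Theorems~1.1 and~1.3, Sections~3 and~4]{BDR}, and \cite[Theorem~A and Section~1]{Ruh} for the formulation with Brauer pairs. The independence in b) is \cite[Theorem~1.3]{BDR} for $\C^\circ_\bG(R)$. It applies because the local series inherit the condition on centralizers, by \cite[Section~4]{BDR}.

\begin{theorem}[Bonnaf\'e--Rouquier, Bonnaf\'e--Dat--Rouquier]
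\label{theorem:BDR}
Let $\ell\neq p$ and let $s$ be a semisimple $p'$-element of the dual group. Let $\bL$ be an $F$-stable Levi subgroup whose dual contains $\C_{\bG^*}(s)$, and let $L=\bL^F$.
\begin{itemize}
\item[a)] Up to sign, $R_\bL^\bG$ is a bijection $\E_p(L,s)\to\E_p(G,s)$. It maps blocks to blocks and does not depend on the parabolic subgroup.
\item[b)] Let $c_L$ and $c$ be corresponding blocks, and let $(R,e_L)$ be a maximal pair of $c_L$. Lusztig induction from $\C_\bL(R)$ to $\C_\bG(R)$ takes $e_L$ to a block $e$ which does not depend on the parabolic subgroup. The pair $(R,e)$ is maximal for $c$, and $\N_L(R,e_L)$ and $\N_G(R,e)$ induce the same automorphisms of $R$.
\item[c)] Let $(R,e)$ be a Brauer pair of a block in $\E_p(G,s)$. Then $\C^\circ_\bG(R)^F$ has $p$-power index in $\C_G(R)$. If $s$ is a $\pi'$-element, the blocks of $\C^\circ_\bG(R)^F$ covered by $e$ lie in series of $\pi'$-elements.
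\end{itemize}
\end{theorem}

The idea of the next proof is to pass to a Levi subgroup on which the Galois action becomes the action of a group automorphism.

\begin{proposition}
\label{proposition:reductive}
Let $\ell\neq p$, suppose that $\Z(\bG)/\Z^\circ(\bG)$ is a $\pi'$-group, and let $Z_0$ be the Sylow $p$-subgroup of $\Z(\bG)^F$. Let $\alpha=(a,\sigma)$ be an operator of $p$-power order, where $a$ is induced by a bijective endomorphism of $\bG$ commuting with $F$. Suppose that $\alpha$ normalizes a maximal pair $(R,e)$ of a block $c$ of $G$, and that $[R,a]\leq Z_0$. Then $\alpha$ fixes every character in $\irr(c)$ which is trivial on $Z_0$.
\end{proposition}

\begin{proof}
Let $\irr(c)\subseteq\E_p(G,s)$ and write $s=s_\pi s_{\pi'}$. By the hypothesis on the centre, $\bL^*=\C_{\bG^*}(s_\pi)$ is connected. It is a Levi subgroup containing $\C_{\bG^*}(s)$. Let $\bL$ be dual to it, let $\hat s$ be the linear character of $L$ dual to $s_\pi$, and let $c_L$ correspond to $c$. The triple $(\bL,\hat s,c_L)$ is determined by $c$ up to $G$-conjugacy. We may assume that $(R,e)$ corresponds to a maximal pair $(R,e_L)$ of $c_L$.

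Multiplying $\alpha$ by an inner automorphism, we get an operator $\beta=(n,\sigma)$ which normalizes $(\bL,\hat s,c_L)$ and $(R,e_L)$. Lusztig induction commutes with operators, because Lefschetz numbers are integers. So $\beta$ fixes $e$, by Theorem~\ref{theorem:BDR}b), and it differs from $\alpha$ by an element of $\N_G(R,e)$. By the same theorem, we can correct $\beta$ by an element of $\N_L(R,e_L)$ so that it acts on $R$ as $\alpha$ does. We then replace $\beta$ by its $p$-part.

The block $c_0=\hat s^{-1}c_L$ lies in $\E_p(L,s_{\pi'})$. It has the maximal pair $(R,e_0)$, where $e_0=\hat s^{-1}e_L$, and $\beta$ normalizes this pair. By Lemma~\ref{lemma:series} and Theorem~\ref{theorem:BDR}c), $\sigma$ fixes $e_0$ and every character in $\irr(c_0)$. Hence the group automorphism $n$ fixes $e_0$, and $[R,n]\leq Z_0$. By Lemmas~\ref{lemma:normal}b) and~\ref{lemma:unit}b), $n$ fixes the characters of $c_0$ which are trivial on $Z_0$. So does $\beta$. We conclude by multiplying with $\hat s$ and applying $R_\bL^\bG$.
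\end{proof}

The hypothesis on the centre can fail in type $A$. There we need to control field automorphisms. As usual, $\SL_n(-q)$ denotes the special unitary group.

\begin{lemma}
\label{lemma:typeA}
Let $G=\SL_n(\epsilon q)$, where $\epsilon=\pm1$ and $p\nmid q$, and let $D$ be a defect group of a block of $G$. Suppose that $[D,a]\leq\Z(G)$ for an automorphism $a$ of $p$-power order which is not inner-diagonal. Then, for each $R\leq D$, the normalizer of $R$ in $\GL_n(\bar{\mathbb{F}}_q)$ induces a $\pi'$-group on $R$.
\end{lemma}

\begin{proof}
Replacing $a$ by a power, we may assume that it raises eigenvalues to the power $\kappa$, where $\kappa$ is the integer with $\kappa^p=\epsilon q$. So for each $x\in D$ there is a scalar $z$ of $p$-power order such that the map $\tau\colon\zeta\mapsto\zeta^\kappa z$ preserves the eigenvalues of $x$, with multiplicities.

Let $d$ be the order of $\epsilon q$ modulo $p$, and let $p^c$ be the $p$-part of $(\epsilon q)^d-1$. Then $(\kappa^d-1)_p=p^{c-1}\geq p$. Consequently, if $\zeta$ has $p$-power order at least $p^c$, its orbit under $\zeta\mapsto\zeta^\kappa$ is a union of $p$ orbits under $\zeta\mapsto\zeta^{\epsilon q}$. We call the latter Frobenius orbits.

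We have $D=\tilde D\cap G$ for a defect group $\tilde D$ of a block of $\GL_n(\epsilon q)$. By \cite{FS}, the natural module is a sum $V_0\oplus\dots\oplus V_w$, and $\tilde D$ is an extension of $C_1\times\dots\times C_w$ by a $p$-subgroup of $\op{Sym}(w)$. Here $C_i$ is the Sylow $p$-subgroup of a cyclic torus of order $|(\epsilon q)^{n_i}-1|$ acting on $V_i$, where $n_i=\dim V_i$ is divisible by $d$. The eigenvalues of an element of $C_i$ on $V_i$ form one Frobenius orbit.

If $d>1$, then $z=1$ and each $C_i$ lies in $G$. A generator of $C_1$ would contradict the second paragraph, so $D=1$. Let $d=1$. Then $V_0=0$, and each $\det C_i$ has order $p^c$.

Suppose that $w\geq3$, and let $n_1,n_2$ be the two smallest dimensions. Choose $x\in C_1C_2\cap G$ whose components have determinants of order $p^c$. Its eigenvalues other than $1$ form at most two Frobenius orbits, so $z\neq1$. The map $\tau$ has $p$-power order on the eigenvalues, and it moves the eigenvalue $1$, which has multiplicity at least $n/3$. Hence $p=3$, the eigenvalues are $1,z,z^{1+\kappa}$, and $z^{1+\kappa+\kappa^2}=1$. Since $9\nmid1+\kappa+\kappa^2$, we get $z^3=1$ and $x^3=1$. This contradicts $c\geq2$.

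So $w\leq2$ and $D$ is abelian. The linear constituents of $R$ on the natural module form at most two Frobenius orbits, each of $p$-power length. The group induced on $R$ permutes these constituents faithfully and commutes with the Frobenius map. It is therefore a $\{2,p\}$-group.
\end{proof}

We can now prove Theorem~\ref{result:simple}, in the stronger form needed later.

\begin{theorem}
\label{theorem:quasisimple}
Let $H=S\gen{u}$, where $S\lhd H$ is quasi-simple, $p\nmid|\Z(S)|$, and $S/\Z(S)$ is not of Lie type in characteristic $p$. Let $b$ be an $H$-invariant block of $S$ with defect group $D\neq1$, and let $Q=D\gen{u}$ be a $p$-group with $Q\cap S=D$. Let $f$ be a block of $\C_S(Q)$ with $f_1=b$. Let $\alpha=(a,\sigma)$ be an operator of $H$ of $p$-power order which centralizes $Q$ and fixes $f$. Then one of the following holds:
\begin{itemize}
\item[a)] $\alpha$ fixes every irreducible character of $H$ lying over $b$;
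\item[b)] $S=Ly$, and $b$ contains a $\J$-invariant character of positive height.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that the central character of $b$ is faithful on $\Z(S)$.

\textbf{Case 1.} $S/\Z(S)$ is alternating, sporadic or the Tits group, or $S$ is an exceptional cover of a group of Lie type.

Among these simple groups, only $\PSL_3(4)$, $\op{PSU}_6(2)$, $\Omega_8^+(2)$, ${}^2E_6(2)$ and $\op{Sz}(8)$ have outer automorphisms of odd order. These have order $3$ and fix no non-trivial character of the exceptional multiplier \cite[Section~6.3]{GLS}. So $u$ and $a$ induce inner automorphisms of $S$. Then $H$ is the direct product of $S$ and a subgroup of $Q$, and $\alpha$ acts on $\irr(S)$ as $\sigma$.

The character fields of alternating groups and their covers have $2$-power degree. For the remaining groups, with $p$ dividing $|S|$ but not $|\Z(S)|$, the tables in \cite{Atlas} show that $\J$ moves only the following characters:
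\begin{itemize}
\item for $p=3$, those of degrees $27000$ and $43848$ of $Ru$, and those of degrees $1445942610$ and $2001151845$ of $J_4$;
\item for $p=3$ and $p=5$ respectively, those of degrees $22609664$ and $43110144$ of $Ly$.
\end{itemize}
The characters in the first item have defect zero. Those in the second have $p'$-degree, and the Sylow $p$-subgroups of $Ly$ are non-abelian. So their block contains a character of positive height \cite{MNST}, which is $\J$-invariant.

\textbf{Case 2.} $S$ is a central quotient of $G=\bG^F$, where $\bG$ is simple and simply connected and $\ell\neq p$.

The block of $H$ covering $b$ has defect group $Q$. Each of its subsections is conjugate to a pair $(v,c_v)$ with $v\in Q$, where $c_v$ covers $f_{\gen{v}}$ and has defect group $\C_Q(v)$. These pairs are fixed by $\alpha$. A character $\chi$ of the block is determined by the functions $y\mapsto\chi(vyc_v)$ on $p$-regular elements. Such a function is a combination of the restrictions $\psi^\circ$ of the characters $\psi\in\irr(c_v)$ to $p$-regular elements, with coefficients in a cyclotomic field of $p$-power conductor. As $\C_H(v)/\C_S(v)$ is a $p$-group, it suffices to show that $\alpha$ fixes $\psi^\circ$ for every $\psi\in\irr(f_{\gen{v}})$.

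We describe $C=\C_G(v)$. By \cite[Theorem~2.5.4]{GLS}, $v$ and $a$ lift to bijective endomorphisms of $\bG$ commuting with $F$, uniquely up to powers of $F$. The commutator of the lifts is a power of $F$ of degree one, so they commute. The group generated by $F$ and the lift of $v$ is abelian, and is a cyclic $p$-group modulo $\gen{F}$. It is therefore of the form $\gen{F'}\times\gen{w}$, where $F'$ is a Steinberg endomorphism and $w$ is an algebraic automorphism of $p$-power order. By Steinberg's theorem, $\bC=\C_\bG(w)$ is connected reductive, and $C=\bC^{F'}$.

The operator $\alpha$ centralizes the maximal pair $(\C_D(v),f_{\gen{v}\C_D(v)})$ of $f_{\gen{v}}$. The group $C$ maps, with central kernel, onto a normal subgroup of $p$-power index in $\C_S(v)$. We apply Lemma~\ref{lemma:normal}, changing $\alpha$ by an inner automorphism of $S$ which commutes with $v$. We obtain a block $c$ of $C$ with a maximal pair $(R,e)$ normalized by $\alpha$, such that $[R,a]\leq\Z(G)$ and $R$ maps into $D$. Let $Z_0$ be the Sylow $p$-subgroup of $\Z(\bC)^{F'}$. It is now enough to show that $\alpha$ fixes each $\psi\in\irr(c)$ which is trivial on $Z_0$, since the $\psi^\circ$ for these $\psi$ span the Brauer characters of $c$ over $\mathbb{Z}$.

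Suppose that $\bG$ is not of type $A$. If $w$ is inner, the order of $\Z(\bC)/\Z^\circ(\bC)$ involves only bad primes and divisors of $|\Z(\bG)|$. Otherwise $w$ involves triality, and $\bC$ has rank $2$. In both cases Proposition~\ref{proposition:reductive} applies.

Suppose that $\bG=\SL_n$. Then $\bC$ is a Levi subgroup, so $\Z(\bC)=\Z^\circ(\bC)\Z(\bG)$. Let $Y$ be the Hall $\pi$-subgroup of $\Z(\bG)$, and let $m=|Y|$. The endomorphisms $F'$ and $a$ raise eigenvalues to powers $\kappa$ and $\kappa'$, each of the form $\pm\ell^j$. Let $\bT$ be the torus of $m$-tuples with product $1$, which contains $Y$ diagonally. Let $F'$ act on $\bT$ as the $\kappa$-th power followed by a cyclic shift, and let $a$ act as the $\kappa'$-th power. Then $|\bT^{F'}|=|(\kappa^m-1)/(\kappa-1)|$. This is prime to $p$, since $m$ is prime to $p(p-1)$.

Let $\tilde\bC$ be the central product of $\bC$ and $\bT$ over $Y$, and let $\tilde C=\tilde\bC^{F'}$. Then $\tilde C/C$ is an abelian $p'$-group, $\tilde C/C\Z(\tilde C)$ is a $\pi$-group, and $\Z(\tilde\bC)/\Z^\circ(\tilde\bC)$ is a $\pi'$-group. Passing to a power which agrees with $\alpha$ on $C$, we may assume that $\alpha$ has $p$-power order on $\tilde C$. By Lemma~\ref{lemma:count}a), applied to $\theta_e$, it normalizes a maximal pair $(R,\tilde e)$ of a block of $\tilde C$ covering $c$. By Proposition~\ref{proposition:reductive}, it fixes a character of $\tilde C$ over $\psi$. So $\psi^\alpha=\psi^g$ for some $g$ in the stabilizer $\tilde C_c$.

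If $a$ is inner-diagonal on $G$, we can take $\kappa'=1$, and $a$ centralizes $\tilde C/C$. Then $\alpha$ commutes with the action of $\tilde C$ on the orbit of $\psi$. This orbit has $p'$-length, so $\alpha$ fixes one of its points, and hence all of them.

Otherwise, we apply Lemma~\ref{lemma:typeA} to the original automorphism $a$ and to the defect group in $G$ lying over $D$. It shows that $\N_{\tilde C}(R)$ induces a $\pi'$-group on $R$. Let $L/C$ be the Hall $\pi$-subgroup of $\tilde C_c/C$. Then $L=C\,\C_L(R,e)$, and the homomorphism $\omega$ of Lemma~\ref{lemma:dade} is trivial. So $\psi$ is invariant under $L\Z(\tilde C)=\tilde C_c$, and $\psi^\alpha=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:simple}]
A block of defect zero consists of its canonical character. For the other blocks, take $u=1$ and $a=1$ in Theorem~\ref{theorem:quasisimple}.
\end{proof}

In the defining characteristic, the blocks of positive defect have maximal defect. There is one for each character $\lambda$ of the centre, and it contains all irreducible characters over $\lambda$ other than the Steinberg character.

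\begin{lemma}
\label{lemma:defining}
Let $S$ be a quasi-simple central quotient of $G$, where $\bG$ is simple and simply connected of rank at least $2$, and $\ell=p$. Let $U$ be a Sylow $p$-subgroup of $S$, and let $b$ be a block of positive defect fixed by $\Sigma\leq\J$. Then there are a $\Sigma$-invariant $\theta\in\irr(b)$ and an idempotent $\varepsilon\in\Qab U$, fixed by $\J$ and by $\N_{\Aut(S)}(U)$, such that $p\mid\theta(1)$ and $p\nmid\theta(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\irr(\Z(G))$ be the central character of $b$. We first find a semisimple $s\neq1$ such that $\E(G,s)$ is $\Sigma$-stable and lies over $\lambda$, and $\C^\circ_{\bG^*}(s)$ is not a torus. If $\lambda=1$, take an involution in the derived subgroup of $\bG^{*F}$.

If $\lambda\neq1$, then $F$ is a Frobenius map. Take simple roots $\alpha,\beta$ with $\gen{\beta,\alpha^\vee}=-1$. The Levi subgroup with roots $\pm\alpha$ has an $F$-stable conjugate $\bL$, and $[\bL,\bL]\cap\Z(\bG)=1$. So $\lambda$ extends to a linear character of $(\bL/[\bL,\bL])^F$ whose order has the same prime divisors as $o(\lambda)$. Take the corresponding element $s\in\Z(\bL^*)^F$.

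Each Gelfand--Graev character has exactly one constituent in $\E(G,s)$, with multiplicity one. These constituents have degree divisible by $|\C^\circ_{\bG^*}(s)^F|_p>1$. They are permuted transitively by the $p'$-group $T$ of diagonal automorphisms induced by a maximally split torus, see \cite[Chapter~14]{DM}. So $\Sigma$ fixes one of them, say $\theta$, and $\theta\in\irr(b)$ since $s\neq1$.

Let $\varepsilon$ be the sum of the idempotents of the regular linear characters of $U$. The group $T$ is transitive on these characters. Those which occur in $\theta_U$ do so once, and they form a single orbit under $T_\theta$. Hence $p\nmid\theta(\varepsilon)$.
\end{proof}

\section{Projective characters}

In this section we fix a finite subgroup $\Sigma\leq\J$, with its set of primes $\rho$. For a class $\gamma\in H^2(X,\mathbb{C}^\times)$ of $\rho'$-order, we study the condition
\begin{equation*}
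\text{every $\Sigma$-invariant character in $\irr(X,\gamma)$ has $p'$-degree.} \tag{$*$}
\end{equation*}
By Lemma~\ref{lemma:count}c) such characters exist, so $(*)$ implies that $\gamma$ has $p'$-order. By Lemma~\ref{lemma:count}a), $(*)$ passes to normal subgroups of $p'$-index.

We call a non-abelian simple group \emph{good} if it is a $\pi'$-group, or if it has order divisible by $p$ and is an alternating group, $\PSL_3(2)$ or some $\PSL_2(p^a)$. Let $L$ be a perfect central extension of a good group, with $p\nmid|\Z(L)|$. Then $\Z(L)$ is a $\pi'$-group, and $\J$ fixes every irreducible character of $L$ of degree divisible by $p$. Indeed, for $\PSL_2(p^a)$ the only such character is the Steinberg character, and in the other cases $\J$ fixes all characters.

We call $X$ \emph{admissible} if it has abelian Sylow $p$-subgroups and, for each subgroup $Y$ of $p'$-index, all non-abelian composition factors of $\OO^{p'}(Y)$ are good. This property depends only on $\OO^{p'}(X)$. It passes to quotients, to subgroups of $p'$-index and to subdirect products.

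The next two lemmas follow from \cite{GLPST}. Orbit arguments of this kind are also central in \cite{NT} and \cite{MNST}.

\begin{lemma}
\label{lemma:permutation}
Let $X$ act on a finite set $\Omega$.
\begin{itemize}
\item[a)] If every map $\Omega\to\{0,1,2\}$ has a stabilizer of $p'$-index, then $\OO^{p'}(X)$ acts trivially on $\Omega$.
\item[b)] Suppose that $X$ has abelian Sylow $p$-subgroups and that the kernel of the action is solvable. If every subset of $\Omega$ has a stabilizer of $p'$-index, then $X$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $X=\OO^{p'}(X)\neq1$ is faithful and transitive. Consider its action on a system of maximal blocks, which is primitive, of degree $n$ say. All orbits on subsets have $p'$-length. By \cite[Theorem~2]{GLPST}, the induced group is $\op{Alt}(n)$ with $n\equiv-1\pmod p$, or it is $\op{AGL}_3(2)$ or $\op{A\Gamma L}_1(8)$ with $(n,p)=(8,3)$. In each case a Sylow $p$-subgroup fixes fewer than $p$ points. So it fixes no ordered partition with parts of sizes $1$, $p-1$ and $n-p$. This proves a).

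In b), the blocks must be single points. Otherwise we could encode such a partition by a subset meeting each block in $0$, $1$ or $2$ points. The two affine groups are admissible, so let $X=\op{Alt}(n)$. Then $n<p^2$. If $Y$ has $p'$-index, $\OO^{p'}(Y)$ is generated by $p$-cycles, so it is a direct product of primitive groups containing a $p$-cycle. By Jordan's theorem, each of them is alternating or has degree at most $p+2$. In the latter case it is a $\pi'$-group.
\end{proof}

\begin{lemma}
\label{lemma:linear}
Let $X=\OO^{p'}(X)$ have abelian Sylow $p$-subgroups. Suppose that $X$ acts faithfully and completely reducibly on an $\mathbb{F}_p$-space, with all orbits of $p'$-length. If $(X,\gamma)$ satisfies $(*)$ for some $\gamma$, then $X$ is admissible.
\end{lemma}

\begin{proof}
Decompose the module into irreducible summands, and split each imprimitive summand along a system of imprimitivity. Let $K$ be the kernel of the action of $X$ on the resulting pieces. Every set of pieces is the support of a vector, so $X/K$ is admissible by Lemma~\ref{lemma:permutation}.

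By \cite[Theorem~3]{GLPST}, the stabilizer of a piece of an imprimitive summand is transitive on its non-zero vectors. The primitive summands are listed in \cite[Theorem~1]{GLPST}, and the transitive linear groups in \cite[Appendix~1]{Lie}. As the Sylow $p$-subgroups are abelian, the solvable residual of the group induced by $K$ on a piece is $1$, $\SL_2(p^a)$ or $\SL_2(5)$, or else $p=3$ and it is $2^{1+4}.\op{Alt}(5)$, $\PSL_2(11)$, $M_{11}$ or $\SL_2(13)$. Apart from $\SL_2(p^a)$ and $\SL_2(13)$, these are $\pi'$-groups. Proper subgroups of $p'$-index in $\PSL_2(p^a)$ are solvable. So $X$ is admissible, unless $p=3$ and $\SL_2(13)$ occurs.

In that case, let $L$ be a minimal subnormal subgroup of $K$ inducing $\SL_2(13)$ on a given piece. It has a unique maximal normal subgroup, so it induces $1$ or $\SL_2(13)$ on every piece. Hence $L\cong\SL_2(13)$. Realize $\gamma$ by $(H,Z,\lambda)$, where $Z$ is a $3'$-group. Since $L$ has trivial multiplier, it lifts to a component $L_1\cong L$ of $H$ with $L_1\cap Z=1$.

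Let $N$ be generated by $Z$ and the conjugates of $L_1$. Extend $\lambda$ to a character of $\Z(N)$ which is non-trivial on $\Z(L_1)$. Over it there is a character $\theta\in\irr(N)$ whose factor on each component is trivial or faithful of degree $6$. The latter have values in $\mathbb{Q}(\sqrt{13})$. So $\theta$ is $\Sigma$-invariant and $3$-rational, and $3\mid\theta(1)$. By \cite[Theorem~6.30]{Isaacs}, $\theta$ has a unique $3$-rational extension to the preimage of a Sylow $3$-subgroup of $H_\theta/N$, and this extension is $\Sigma$-invariant. By Lemma~\ref{lemma:count}, $\Sigma$ fixes a character of $H_\theta$ over $\theta$. Inducing it to $H$, we contradict $(*)$.
\end{proof}

\begin{proposition}
\label{proposition:projective}
If $X$ is admissible and $(X,\gamma)$ satisfies $(*)$, then every character in $\irr(X,\gamma)$ has $p'$-degree.
\end{proposition}

\begin{proof}
Realize $\gamma$ by $(H,Z,\lambda)$. We use induction on $|H:\Z(H)|$. We may enlarge $Z$ to the Hall $\rho'$-subgroup of $\Z(H)$, treat each extension of $\lambda$ separately, and factor out its kernel. So we assume that $\Z(H)=Z\times Z_1$, where $Z_1$ is a $\rho$-group. By induction, we also assume that $H=\OO^{p'}(H)\Z(H)$. Some character over the faithful character $\lambda$ has $p'$-degree, so a Sylow $p$-subgroup $P$ of $H$ is abelian.

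Suppose first that $\OO_{p'}(H)$ is central. By \cite[Theorem~2.1]{KS}, $H/\OO_{p'}(H)$ is a direct product of an abelian $p$-group and non-abelian simple groups. So $H$ is a central product of $\Z(H)$ and quasi-simple groups $L_i$, which are extensions of good groups. Since $P$ is abelian, $p\nmid|\Z(L_i)|$. Also $\Z(L_i)\leq Z$. Suppose that $\chi\in\irr(H\,|\,\lambda)$ has degree divisible by $p$. Then so does one of its factors $\chi_i\in\irr(L_i)$, and this factor is $\Sigma$-invariant. By Lemma~\ref{lemma:count}c), we can replace the other factors by $\Sigma$-invariant ones with the same central characters. Taking the trivial character on $Z_1$, we contradict $(*)$.

So there is a chief factor $N/\Z(H)$ of $p'$-order. Good groups of $p'$-order are $\pi'$-groups, so we have two cases.

\textbf{Case 1.} $N/\Z(H)$ is a $\rho'$-group.

Then $N=N_0\times Z_1$, where $N_0$ is a $\rho'$-group. Let $\theta\in\irr(N_0\,|\,\lambda)$ and $T=H_\theta$. The character $\theta$ has $p'$-degree. It is $\Sigma$-invariant and rigid at every $p$-element $u\in T$, since $N_0\gen{u}$ is a $\rho'$-group. By Lemmas~\ref{lemma:rigid}c) and~\ref{lemma:count}c) and the Clifford correspondence, $p\nmid|H:T|$ and $(T/N_0,[\theta])$ satisfies $(*)$. The central $\rho$-subgroup $N/N_0$ has central preimage in a realization of $[\theta]$. So induction applies, and all characters of $H$ over $\theta$ have $p'$-degree.

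\textbf{Case 2.} $N/\Z(H)$ is an $r$-group, for some $r\in\rho$.

We show that this is impossible, using the idea of \cite[Lemma~2.1]{Gr}. If $P$ centralized $N/\Z(H)$, then $N$ would be central, by coprime action. We pass to $H/Z_1$, which has a normal elementary abelian $r$-subgroup $W$ on which $P$ acts non-trivially. The group $\Sigma$ acts on $\irr(W)$ as the scalars of order dividing $p$. On a non-trivial irreducible $P$-submodule, $P$ acts as a subgroup of the multiplicative group of a field, and so it induces these same scalars. Let $\nu\neq1$ belong to such a submodule.

The stabilizer of $\nu$ in $H\times\Sigma$ projects onto $\Sigma$, and $p$ divides $|H:H_\nu|$. Let $A$ be a Sylow $p$-subgroup of this stabilizer. It is abelian, and $Q=A\cap H$ is a Sylow $p$-subgroup of $H_\nu$. Hence $A$ fixes a linear character of $WZQ$ extending $\nu\times\lambda$. By Lemma~\ref{lemma:count}, it fixes some $\psi\in\irr(H_\nu\,|\,\nu\times\lambda)$. Then $\psi^H$ is irreducible, $\Sigma$-invariant and of degree divisible by $p$, against $(*)$.
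\end{proof}

\begin{corollary}
\label{corollary:module}
Let $X$ be admissible, let $\gamma\in H^2(X,\mathbb{C}^\times)$ have $\rho'$-order, and let $V$ be a finite $\mathbb{F}_pX$-module. Suppose that, for each $v\in V$, the stabilizer $X_v$ has $p'$-index and $(X_v,\gamma)$ satisfies $(*)$. Then $\OO^{p'}(X)$ acts trivially on $V$.
\end{corollary}

\begin{proof}
Realize $\gamma$ by $(H,Z,\lambda)$, and let $W$ be the module with $\irr(W)=V$. By Proposition~\ref{proposition:projective} and Clifford theory, all irreducible characters of $W\rtimes H$ over $\lambda$ have $p'$-degree. By \cite[Theorem~A]{NT}, $W\rtimes X$ has abelian Sylow $p$-subgroups.
\end{proof}

\section{Proof of Theorem~\ref{result:main} and Theorem~\ref{result:GW}}

For the induction we need to allow group automorphisms as well.

\begin{theorem}
\label{theorem:general}
Let $B$ be a block of $G$, and let $A$ be a finite $p$-group of operators which centralizes a maximal pair $(D,e)$ of $B$. If every $A$-invariant character in $\irr(B)$ has height zero, then $D$ is abelian.
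\end{theorem}

\begin{proof}
Take a counterexample with $|G:\Z(G)|$ minimal, and then with $|G|$ minimal. Let $\Gamma=GA$, and let $\Sigma$ be the image of $A$ in $\J$.

\textbf{Step 1.} If $N\leq G$ is normal in $\Gamma$, then $B$ covers a unique block $b_N$ of $N$.

Otherwise, by Lemma~\ref{lemma:normal}a), a Fong--Reynolds correspondent of $B$ is a smaller counterexample.

\textbf{Step 2.} No non-trivial normal subgroup of $G$ lies in $D'$, and $p\nmid|\Z(G)|$.

Suppose that $1\neq V\leq D'$ is normal in $G$. Let $\mu\in\irr(D)$ have least degree among the characters which are non-trivial on $V$. Then $\mu(1)>1$. The component $\Psi$ of $(\theta_{e,\mu})^G$ in $B$ is $A$-invariant, and $\Psi(1)_p=\mu(1)|G:D|_p$ by (I).

Let $\chi$ be a constituent of $\Psi$, and let $P$ be a Sylow $p$-subgroup of $G$. A lattice affording $\chi$ is relatively $D$-projective. By Mackey's formula and Green's indecomposability theorem, its restriction to $P$ is a sum of lattices induced from lattices $L$ for subgroups $P\cap D^g$. The group $V$ has no non-zero fixed vector in $L$, so the lattice induced from $L$ to $D^g$ has rank divisible by $\mu(1)$. Hence $\mu(1)|P:D|$ divides $\chi(1)$. Lemma~\ref{lemma:count} now gives an $A$-invariant character of positive height, a contradiction.

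If $V\leq\Z(G)$ has order $p$, then $D/V$ is abelian, by Lemma~\ref{lemma:normal}b) and minimality. So $D'=V$, which we have just excluded.

\textbf{Step 3.} If $N\leq G$ is normal in $\Gamma$ and is not central in $G$, then $D'\leq N$.

By Step~2 we may assume that $N>\Z(G)$. Let $\bar D=DN/N$ and $H/N=\bar D\,\C_{G/N}(\bar D)$. The block $e^H$ has defect group $D$, and it contains an $A$-invariant character $\xi$ of height zero. Let $\hat\theta$ be an irreducible constituent of $\xi_{DN}$. Height zero passes to constituents on normal subgroups \cite[Lemma~2.2]{Mu94}. Hence $\theta=\hat\theta_N$ is irreducible, with $\theta(1)_p=|N:D\cap N|_p$. Since $HA=DN\,\C_{HA}(\bar D)$, there is a substitute $A'\leq HA$ which centralizes $\bar D$ and fixes $\hat\theta$.

Let $T=G_\theta$, form the triple $(T^*,Z^*,\lambda)$, and let $D^*$ be the Sylow $p$-subgroup of $(DN)^*$. The linear character $\hat\theta^*$ is faithful on $Z^*$. So $Z^*\cap(D^*)'=1$, and an element of $TA'$ centralizing $\bar D$ centralizes $D^*$ if and only if it fixes $\hat\theta$. Thus $A'$ centralizes $D^*$, and $(H_{\hat\theta})^*=D^*\C_{T^*}(D^*)$. Let $\xi_0\in\irr(H_{\hat\theta}\,|\,\hat\theta)$ be the Clifford correspondent of $\xi$. Then $A'$ fixes the block $e^*$ of $\xi_0^*$. Let $B^*=(e^*)^{T^*}$.

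By \cite[Theorem~5.1(a)]{Rizo}, the characters over $\lambda$ in one block of $T^*$ correspond to characters in one block of $T$, and hence, after inducing, in one block of $G$. Moreover, the image in $T/N$ of a defect group of the first block lies in the image of a defect group of the last. Applying (I) to $(\xi_0^*)^{T^*}$ and to $\xi^G=\xi_0^G$, we see that the block of $G$ attached to $B^*$ is $B$. It follows that $(D^*,e^*)$ is a maximal pair of $B^*$.

Suppose that $D^*$ is non-abelian. As $|T^*:Z^*|<|G:\Z(G)|$, minimality gives an $A'$-invariant character of positive height in $B^*$. By Lemma~\ref{lemma:twist} we can take it over $\lambda$. The corresponding character $\chi\in\irr(B)$ is $A$-invariant, and
$$ \chi(1)_p>|G:T|_p\,\theta(1)_p\,|T:DN|_p=|G:D|_p. $$
This contradiction shows that $\bar D$ is abelian.

\medskip
Given $N\leq G$ normal in $\Gamma$, we will choose $f$ as in Lemma~\ref{lemma:normal}a) and replace $A$ by a substitute fixing $f$. We then call $\theta\in\irr(b_N)$ \emph{rigid} if it is $A$-invariant and rigid at every element of $D_\theta$.

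\textbf{Step 4.} Let $Q=D\cap N$, and suppose that $\C_G(Q,f_Q)\leq N$. Let $X=G/N$ and $X_0=\OO^{p'}(X)$. Then $B$ is the only block covering $b_N$, and $DN/N$ is a Sylow $p$-subgroup of $X$. If all $X_0$-conjugates of $\theta\in\irr(b_N)$ are rigid, then $\theta$ has height zero, $p\nmid|X:X_\theta|$, and $(X_\theta,[\theta])$ satisfies $(*)$.

The stabilizer of $f_Q$ in $\C_G(Q)$ is $\C_N(Q)$. So only one block of $\C_G(Q)$ covers $f_Q$, and hence only one block of $\N_G(Q)$ does. The first claims follow from the Harris--Kn\"orr theorem and \cite[Theorem~9.17]{Nav}. By the Frattini argument, $N\C_\Gamma(Q,f_Q)$ is normal in $\Gamma$. It contains $A$ and meets $G$ in $N$, so $A$ centralizes $X$.

We replace $\theta$ by an $X_0$-conjugate such that $D_\theta N/N$ is a Sylow $p$-subgroup of $X_\theta$, and we apply Lemma~\ref{lemma:rigid}c). There are $\Sigma$-invariant characters $\psi\in\irr(X_\theta,[\theta])$. Each gives an $A$-invariant character in $B$ of degree $|X:X_\theta|\theta(1)\psi(1)$. The $p$-part of this degree must be $|G:D|_p=|N:Q|_p$, which proves the remaining claims.

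\textbf{Step 5.} $\OO_p(G)=1$.

Let $V$ be a minimal normal $p$-subgroup. By Steps~2 and~3, $D'\leq V$. Let $N=\C_G(V)$ and $Q=D\cap N$. Step~4 applies, with $f=e$. The subgroup $Q'\leq V$ is normalized by $N\N_G(Q)=G$, so $Q$ is abelian by Step~2. By Lemma~\ref{lemma:count}b), there is an $A$-invariant $\theta\in\irr(b_N)$ of height zero which is trivial on $V$. The group $D$ centralizes $Q/V$ and fixes $f_Q$. By Lemmas~\ref{lemma:normal}b) and~\ref{lemma:unit}b), it fixes all characters of $b_N$ which are trivial on $V$. Therefore $X_0$ fixes $\theta$.

Let $U=Q/[Q,\N_N(Q,f_Q)]$, the quotient of $Q$ by the focal subgroup. By coprime action, $V$ embeds in $U$. The group $X$ acts on $U$ through $\N_G(Q,f_Q)$, and $X_0$ centralizes $U/V$. The characters $\theta*\mu$ with $\mu\in\irr(U)$ are $A$-invariant of height zero, so they are rigid by (II). For $x\in X_0$ we have $(\theta*\mu)^x=\theta*\mu^x$. So Step~4 applies to each of them.

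Let $\nu\in\irr(V)$, let $Y$ be its stabilizer in $X_0$, and extend $\nu$ to $\mu\in\irr(U)$. The map $y\mapsto\mu^y\mu^{-1}$ is a homomorphism $Y\to\irr(U/V)$, so $\OO^p(Y)$ fixes $\mu$. The stabilizer of $\theta*\mu$ in $X_0$ lies between $\OO^p(Y)$ and $Y$, and it has $p'$-index in $X_0$. Hence it equals $Y$. Thus $p\nmid|X_0:Y|$, and $(Y,[\theta*\mu])$ satisfies $(*)$.

We claim that $[\theta*\mu]=[\theta]$ on $Y$. Both classes have $p'$-order, so it suffices to compare them on an $r$-subgroup $R/N$ of $Y$, for each prime $r\neq p$. Let $\hat R$ be the pullback to $R$ of a central extension of $R/N$ by an $r$-group $Z$ which realizes $[\theta]$. Then $N$ is normal of $r$-power index in $\hat R$, and $\theta$ extends to some $\tilde\theta\in\irr(\hat R)$. The block of $\tilde\theta$ has the abelian defect group $Q$, and $\N_{\hat R}(Q,f_Q)$ fixes $\mu$. So $\tilde\theta*\mu$ is defined, with respect to a maximal pair covering $(Q,f_Q)$. For the same reason, $\mu$ has equal values on a subsection of this block and on the subsections of $b_N$ which it covers. Hence $\tilde\theta*\mu$ extends $\theta*\mu$. It has the same central character on $Z$ as $\tilde\theta$, and the claim follows.

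The group $X_0$ has abelian Sylow $p$-subgroups, and it is faithful and completely reducible on $\irr(V)$. It is admissible by Lemma~\ref{lemma:linear}, and so it is trivial by Corollary~\ref{corollary:module}. Then $D=Q$ is abelian, a contradiction.

\textbf{Step 6.} The generalized Fitting subgroup is $N_0=\Z(G)S_1\cdots S_n$, where the components $S_i$ are conjugate in $\Gamma$. Moreover, $p\nmid|\Z(S_i)|$ and $D\cap S_i\neq1$.

By Step~3, $\OO_{p'}(G)=\Z(G)$, and the product of each $\Gamma$-orbit of components contains $D'$. Two such products would meet in a $p'$-group, by Step~5. So there is a single orbit, and the blocks $b_i$ of the $S_i$ covered by $b_{N_0}$ have positive defect. Their defect groups are the $D\cap S_i$.

Notice that $A$ normalizes each $S_i$. Let $K$ be the kernel of the action of $G$ on the components. Then $K/N_0$ embeds in $\prod_i\op{Out}(S_i)$, so it is solvable.

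We also note that $\theta\in\irr(b_{N_0})$ is rigid if each of its factors $\theta_i\in\irr(b_i)$ is $A$-invariant and rigid at the elements of $D$ which fix it. Indeed, $\Qab N_0e_\theta$ is the tensor product of the matrix algebras of the $\theta_i$. For an orbit of $u\in D_\theta$ of length $t$ on the components, identify the corresponding factors by means of $u$. The orbit contributes to $m_u$ the product of $m_{u^t}\otimes1\otimes\dots\otimes1$ with the canonical unit permuting the $t$ factors cyclically. Both are fixed by $A$.

\textbf{Step 7.} Some character in $\irr(b_{N_0})$ is not rigid.

Suppose that all are rigid. We build a chain $N_0<N_1<\dots<N_m\leq K$ of normal subgroups of $\Gamma$. Given $N=N_j$ and a maximal pair $(Q,c)$ of $b_N$, the group $N\C_G(Q,c)$ is normal in $\Gamma$ and lies in $K$. If it equals $N$, we stop. Otherwise we choose a chief factor $N_{j+1}/N$ of $\Gamma$ inside it. Choose blocks of the groups $\C_{N_j}(D)$, each covered by the next and the last by $e$. Since $\C_G(D)$ is transitive on such sequences, we may assume that $A$ fixes them all.

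We show by induction that all characters of $b_{N_j}$ are rigid. Let $N=N_j$ and $L=N_{j+1}$. If $L/N$ is a $p$-group, then $L\leq DN$, and Lemma~\ref{lemma:rigid}b) applies. So let $L/N$ be an abelian $p'$-group, and let $\psi\in\irr(b_L)$ lie over $\theta\in\irr(b_N)$.

Consider the homomorphism $\omega$ of Lemma~\ref{lemma:dade}. Its image is $\Gamma$-invariant, and it is fixed pointwise by $A$, because $A$ centralizes $D\cap N$. If $\omega$ is trivial, $\psi$ is the only character of $b_L$ over $\theta$. Otherwise $\omega$ is onto. Then $A$ commutes with the transitive action of $\irr(L/N)$ on $\irr(L\,|\,\theta)$, a set of $p'$-size. In both cases $A$ fixes $\psi$.

Let $u\in D_\psi$ and $\alpha\in A$, and let $\hat\psi$ extend $\psi$ to $L\gen{u}$. Write $\hat\psi^\alpha=\delta\hat\psi$, where $\delta$ is a character of $L\gen{u}/L\cong N\gen{u}/N$. The restriction of $\hat\psi$ to $N\gen{u}$ is $\alpha$-invariant, so multiplication by $\delta$ fixes it. Some constituent of $\psi_N$ is $u$-invariant, and its multiplicity is prime to $p$. As $\gen{\delta}$ permutes its extensions freely, $\delta=1$. So $\psi$ is rigid.

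Step~4 now applies to $N=N_m$ and to every $\theta\in\irr(b_N)$. Each $\irr(b_i)$ has a non-empty proper subset defined in a canonical way. If the degrees are not all equal, take the characters of least degree. If they are equal, then $b_i$ has abelian defect groups and inertial index one \cite{OT}, and we take its unique $p$-rational character. Given a set of components, choose $\theta$ over a character of $N_0$ whose factors lie in these subsets exactly for the given components. Then $X_\theta$ stabilizes the set. By Step~3 and Lemma~\ref{lemma:permutation}b), $X=G/N$ is admissible.

By Step~4 and Proposition~\ref{proposition:projective}, every character in $\irr(B)$ has height zero. Then $D$ is abelian by \cite[Theorem~A]{MNST}, a contradiction.

\textbf{Step 8.} We have $S_i/\Z(S_i)\cong\PSL_2(q)$, where $q=p^h$.

Let $u\in\N_D(S_i)$ and $Q=(D\cap S_i)\gen{u}$. Since $\Z(S_i)$ is a $p'$-group, $\C_{N_0}(Q)$ induces inner automorphisms on $\C_{S_i}(Q)$. So $f_Q$ covers a unique block of $\C_{S_i}(Q)$, which is $A$-invariant. By Theorem~\ref{theorem:quasisimple} and Steps~6 and~7, either the $S_i$ are of Lie type in characteristic $p$, or we are in case b) of that theorem.

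In both situations, an automorphism of $S_i$ centralizing $D\cap S_i$ is inner. This follows from \cite[Theorem~2.6.5]{GLS}, or from $\op{Out}(Ly)=1$. Hence Step~4 applies to $N=N_0$, and $A$ acts on each $\irr(S_i)$ through $\Sigma$.

Unless $S_i/\Z(S_i)\cong\PSL_2(q)$, we take $\theta\in\irr(b_N)$ whose factors are given by Lemma~\ref{lemma:defining} or by Theorem~\ref{theorem:quasisimple}b). All conjugates of $\theta$ are rigid. In the first case this follows from Lemma~\ref{lemma:rigid}a), and in the second it holds because all automorphisms of $Ly$ are inner. But $\theta$ has positive height, against Step~4.

\textbf{Step 9.} The group $D$ normalizes each component.

We keep $N=N_0$ and $X=G/N$. All characters of $b_N$ have $p'$-degree. So those whose factors are $\J$-invariant are rigid, and Step~4 applies to them. By Lemma~\ref{lemma:series}, we may use as factors the semisimple characters labelled by $\pi'$-elements $s\in\op{PGL}_2(q)$. Here $s$ must lie in the coset of $\PSL_2(q)$ given by the central character of $b_i$. The order of $s$ is invariant under automorphisms.

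Suppose that $p>3$ or that $h$ is even. Then some $t\in\{3,5\}$ divides $q^2-1$. The trivial coset contains elements of orders $1$, $2$ and $t$. The other coset contains generators of the Sylow $2$-subgroups of the tori of orders $q-1$ and $q+1$, and the product of one of them with an element of order $t$. In both cases three different orders occur, and Lemma~\ref{lemma:permutation}a) gives the claim.

Suppose that $p=3$ and $h$ is odd. Then $b_i$ contains a character $\chi_0$ labelled by an element of order $1$ or $4$, and two Weil characters $\chi_{1},\chi_{-1}$. All three are $\J$-invariant. Every automorphism fixes $\chi_0$ and permutes the other two. So we obtain characters $\theta_v\in\irr(b_N)$, indexed by $v\in\mathbb{F}_3^n$, and $X$ acts on the indices by signed permutations. By Step~4 and Lemma~\ref{lemma:permutation}b), $X$ is admissible.

We check that $[\theta_v]$ is the restriction of $[\theta_0]$ to $X_v$. Let $\tilde S$ be the group of matrices of determinant $\pm1$ in $\GL_2(q)$, extended by the field automorphisms. Then $\tilde S/\SL_2(q)$ is cyclic. The group $W=\tilde S\wr\op{Sym}(n)$ induces all automorphisms of $\SL_2(q)^n$, with kernel $\Z(\SL_2(q)^n)$. The character of $\SL_2(q)^n$ given by $\theta_v$ extends to its stabilizer in $W$. For each element of a transversal of $N$ in $G$, choose an element of $W$ with the same action on the components. Evaluating the extended representation on these elements, we get a projective representation of $G_{\theta_v}$ associated with $\theta_v$. Its factor set consists of values of the central character of $b_N$ on elements which do not depend on $v$, as required.

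By Corollary~\ref{corollary:module}, $\OO^{3'}(X)$ acts trivially on $\mathbb{F}_3^n$, and the claim follows.

\textbf{Step 10.} The final contradiction.

By Step~9, $\OO^{p'}(X)$ embeds in the abelian group $\prod_i\op{Out}(S_i)$. So $DN$ is normal of $p'$-index in $G$, and $D$ is a Sylow $p$-subgroup of $G$. Since $D\cap N$ is abelian, $D$ induces on some component, say $S_1$, a non-trivial group of field automorphisms modulo inner ones. We now argue as in \cite[Lemmas~2.4 and~3.1]{Gr}.

We have $p\mid h$, so $p^h-1$ has a primitive prime divisor $r$. Let $\tau$ be a character of $\mathbb{F}_q^\times$ whose order is $r$ times a power of $2$, with $\tau(-1)$ given by the central character of $b_1$. Let $\theta_1\in\irr(b_1)$ be the corresponding character of degree $q+1$. Then $D$ does not fix $\theta_1$. The automorphism group of a group of order $r$ has only one subgroup of order $p$. So each element of $\Sigma$ acts on $\theta_1$ as some element of $D$ does.

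For $i>1$, let $\theta_i\in\irr(b_i)$ be labelled by a $2$-element. It is fixed by $D$ and by $\Sigma$. Let $\theta\in\irr(b_N)$ have these factors. Its degree and its determinantal order are prime to $p$, so it has a canonical extension $\hat\theta$ to $D_\theta N$, by \cite[Corollary~6.28]{Isaacs}. For each $\alpha\in A$ there is $d\in D$ with $\theta^\alpha=\theta^d$, and then $\hat\theta^\alpha=\hat\theta^d$. So $\hat\theta^{DN}$ is irreducible, $A$-invariant and of degree divisible by $p$. By Lemma~\ref{lemma:count}a), it lies under an $A$-invariant character of $G$. This character belongs to $B$ and has positive height, a contradiction.
\end{proof}

The group $\J$ is elementary abelian. So, for a given finite group, any $\Sigma\leq\J$ can be replaced by a finite subgroup with the same action on the characters of all its subgroups.

\begin{proof}[Proof of Theorem~\ref{result:main}]
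If $D$ is abelian, all characters of $B$ have height zero by \cite{KM}. For the converse, let $\Sigma$ act trivially on the group. It fixes the canonical character, so it centralizes a maximal pair of $B$. Hence Theorem~\ref{theorem:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:GW}]
The Clifford correspondence commutes with $\Sigma$. So $p\nmid|G:G_\theta|$, and we may assume that $\theta$ is $G$-invariant. Let $\chi\in\irr(G\,|\,\theta)$ be $\Sigma$-invariant, and let $Q$ be a Sylow $p$-subgroup of $G$. By Lemma~\ref{lemma:count}, $\chi_{NQ}$ has a $\Sigma$-invariant constituent extending $\theta$. So $\theta$ is rigid at every element of $Q$, and $(G/N,[\theta])$ satisfies $(*)$ by Lemma~\ref{lemma:rigid}c).

Realize $[\theta]$ by $(H,Z,\lambda)$, where $Z$ is a $p'$-group. Let $P$ be a Sylow $p$-subgroup of $H$, and write $\C_H(P)=\Z(P)\times K$. By Lemma~\ref{lemma:count}a), $\Sigma$ fixes some $\kappa\in\irr(K\,|\,\lambda)$. Then $1_{\Z(P)}\times\kappa$ is the canonical character of a block of $H$ with defect group $P$, and all characters of this block lie over $\lambda$. By $(*)$ and Theorem~\ref{result:main}, $P$ is abelian. Since $H/Z\cong G/N$, the proof is complete.
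\end{proof}

\end{document}
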